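\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\q}[1]{\langle #1\rangle}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

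\title{Perturbed Tanaka Equations and Planar Rank-Based Diffusions:\\
Pathwise Uniqueness without Local Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a function $f$ of locally finite variation, a continuous process
$A(\cdot)$ of finite variation, and orthogonal continuous local martingales
$M(\cdot)$, $N(\cdot)$ with $\dd\q{M}\le c\,\dd\q{N}$, Fernholz, Ichiba,
Karatzas and Prokaj proved pathwise uniqueness for the \emph{generalized
perturbed Tanaka equation}
\[
  \dd Y(t)=f\big(Y(t)\big)\,\dd M(t)+\dd A(t)+\dd N(t).
\]
We give a short proof of this theorem in its full generality. It consists of
It\^o's formula for two explicit smooth convex functions, the first of which
is a Euclidean distance. It uses neither local time nor any approximation
of $f$.

We also recover their extension to semimartingale integrators, and their
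criterion for the strong solvability of planar systems with rank-based
characteristics.
\end{abstract}

\section{\textsc{Introduction}}

Fix nonnegative constants $g,h,\rho,\sigma$ with $\lambda:=g+h>0$ and
$\rho^2+\sigma^2=1$. Put $\bG_+=(-h,g)'$ and $\bG_-=(g,-h)'$, and let
$\Sigma_\pm$ be any real $2\times2$ matrices with
\[
  \Sigma_+\Sigma_+'=\mathrm{diag}(\rho^2,\sigma^2),\qquad
  \Sigma_-\Sigma_-'=\mathrm{diag}(\sigma^2,\rho^2).
\]
Given two objects $K_\pm$, we write $K(y)$ for $K_+$ if $y>0$ and for $K_-$ if
$y\le0$; in the same way, $\sgn(0)=-1$. We are interested in the system
\begin{equation}\label{system}
  \dd\bX(t)=\bG\big(X_1(t)-X_2(t)\big)\,\dd t
  +\Sigma\big(X_1(t)-X_2(t)\big)\,\dd\bU(t),\qquad \bX(0)=(x_1,x_2)',
\end{equation}
for $\bX=(X_1,X_2)'$, where $\bU(\cdot)$ is a planar Brownian motion.

In words, two particles move on a line. Whichever is ahead has drift $-h$ and
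variance $\rho^2$, and the other has drift $g$ and variance $\sigma^2$. The
matrices $\Sigma_\pm$ say how the two sources of noise are shared between
them. Does the noise determine the motion?

For $\rho\sigma>0$, existence and uniqueness in distribution are covered by
\citet{BP}. The question of strength was settled by \citet{FIKP}, for all
values of the parameters. In terms of the unit vectors
\begin{equation}\label{s}
  \bs_\pm:=\Sigma_\pm'(\be_1-\be_2),\qquad \be_1=(1,0)',\quad \be_2=(0,1)',
\end{equation}
they showed that \emph{the system \eqref{system} is strongly solvable exactly
when $\bs_-\neq-\bs_+$}. The difficult half of this statement is a question
about the \emph{perturbed Tanaka equation}, which is the case $f=\sgn$ of
\begin{equation}\label{PT}
  Y(t)=y+\int_0^t f\big(Y(s)\big)\,\dd M(s)+A(t)+N(t),\qquad 0\le t<\infty .
\end{equation}
Their most general result on this equation is the following. It combines
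Theorem 8.1 and Proposition 8.1 of their paper; we use the numbering of the
arXiv version throughout.

\begin{theorem}[\citealp{FIKP}]\label{main}
Let $f=f_+-f_-$, where $f_\pm:\R\to\R$ are nondecreasing. On a filtered
probability space satisfying the usual conditions, let $M(\cdot)$, $N(\cdot)$
be continuous local martingales such that
\begin{equation}\label{dom}
  \q{M,N}\equiv0,\qquad \dd\q{M}\le c\,\dd\q{N}
\end{equation}
for a constant $c\ge0$. Let $A(\cdot)$, $\Gamma(\cdot)$ be continuous adapted
processes of finite variation on compact intervals, and suppose that all four
processes start at zero. Then pathwise uniqueness holds for \eqref{PT}.

It continues to hold when the integrator $M$ in \eqref{PT} is replaced by
$M+\Gamma$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\Gamma(\cdot)$ is nondecreasing and $f$ is nonincreasing;
\item[(ii)] $\Gamma(\cdot)$ is nonincreasing and $f$ is nondecreasing;
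\item[(iii)] $\Gamma(\cdot)=\int_0^\cdot\varphi\,\dd\q{M}$, where
  $\varphi(\cdot)$ is progressively measurable and
  $\int_0^T\varphi^2\,\dd\q{M}<\infty$ a.s.\ for every $T<\infty$.
\end{enumerate}
\end{theorem}

The case $f=\sgn$, $A\equiv\Gamma\equiv0$ is due to \citet{Prokaj}, who argued
with excursions and an extension of Knight's theorem, and showed that the
domination in \eqref{dom} cannot be dropped. When moreover $M$ and $N$ are
independent Brownian motions of equal variance, the result also follows from
the study of stochastic flows by \citet{LJR}; see \citet{HR} for its analogue
on graphs. The simplest earlier proof known to us is that of \citet{FIKP},
which adapts the local time method of \citet{Perkins} and \citet{LeGall}.

We prove Theorem \ref{main} in section \ref{sec:tanaka}, which can be read on
its own. The idea is as follows. Let $Y$ and $Y+D$ be two solutions, and
consider the distance from the point $(Y,D)$ of the plane to a fixed point
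$(a,0)$. The noise $N$ moves $(Y,D)$ horizontally. While the level $a$ lies
between the two solutions, this motion is transversal to the radius, so it
gives the distance a drift of order $1/|D|$, as for a Bessel process. By
convexity, the noise $M$ can only add to this drift. Since the distance has
finite expectation, we obtain at once the estimate for which local times were
previously needed.

Before that, we derive the criterion for \eqref{system} from Theorem
\ref{main}. Section \ref{sec:gap} reduces the system to one scalar equation,
and section \ref{sec:strength} decides when this equation is strongly
solvable. Together, the three sections prove Theorems 4.1, 4.2, 5.1, 5.2, 8.1
and Proposition 8.1 of \citet{FIKP}, without using any result from that paper.
We do not revisit its computations of transition densities, time reversal and
maximality. Subsection \ref{sec:discussion} compares the two proofs of Theorem
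\ref{main} and records what we have borrowed.

Rank-based systems come from stochastic portfolio theory \citep{Fernholz}.
Strong solvability for more than two particles is studied by \citet{IKS}, and
models with state-dependent coefficients by \citet{GK}.

\section{\textsc{The Gap Process}}\label{sec:gap}

If $\bX(\cdot)$ solves \eqref{system}, then the gap $Y=X_1-X_2$ satisfies
\begin{equation}\label{gap}
  \dd Y(t)=-\lambda\sgn\big(Y(t)\big)\,\dd t+\bs\big(Y(t)\big)'\,\dd\bU(t),
  \qquad Y(0)=y:=x_1-x_2,
\end{equation}
and
\begin{equation}\label{recover}
  \bX(t)=(x_1,x_2)'+\int_0^t\bG\big(Y(s)\big)\,\dd s
  +\int_0^t\Sigma\big(Y(s)\big)\,\dd\bU(s).
\end{equation}
Conversely, if $Y(\cdot)$ solves \eqref{gap}, then the process defined by
\eqref{recover} has gap $Y(\cdot)$, and so it solves \eqref{system}.
Existence, uniqueness and strength for the system can therefore be read off
from \eqref{gap}.

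The weak theory is standard. We use the following consequence of Girsanov's
theorem \citep[section 5.3.B]{KS}. For bounded Borel $b:\R^2\to\R^2$, the
equation $\dd\xi=b(\xi)\,\dd t+\dd\bW$ with a given starting point has a weak
solution. The joint law of $(\xi,\bW)$ is unique, and on bounded time
intervals the law of $\xi$ is equivalent to that of Brownian motion from the
same point.

\begin{proposition}\label{weak}
The equation \eqref{gap} has a weak solution, and the joint law of $(Y,\bU)$
is the same for all weak solutions. On bounded time intervals, the law of $Y$
is equivalent to that of Brownian motion started at $y$.
\end{proposition}

\begin{proof}
Choose orthogonal matrices $O_\pm$ with first rows $\bs_\pm'$. For any
continuous adapted $Y$, the relations
\[
  \dd\bW=O(Y)\,\dd\bU,\qquad \dd\bU=O(Y)'\,\dd\bW
\]
are equivalent. By L\'evy's characterization, if one of $\bU,\bW$ is a planar
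Brownian motion, then so is the other. This substitution turns \eqref{gap}
into $\dd Y=-\lambda\sgn(Y)\,\dd t+\dd W_1$, so the facts just recalled apply
to $\xi=(Y,W_2)'$. Finally, the law of $(Y,\bW)$ determines the joint law of
$Y$ and the stochastic integral $\bU=\int_0^\cdot O(Y)'\,\dd\bW$.
\end{proof}

\section{\textsc{Strength and Weakness}}\label{sec:strength}

A solution is called \emph{strong} if it is adapted to the augmented
filtration of $\bU(\cdot)$. By the theorem of \citet{YW}, weak existence and
pathwise uniqueness imply that a strong solution exists and that every
solution is strong; see \citet[section 5.3.D]{KS}.

\begin{theorem}[\citealp{FIKP}, Theorem 5.2]\label{planar}
The system \eqref{system} has a weak solution, which is unique in
distribution. If $\bs_-\neq-\bs_+$, the solution is pathwise unique and
strong. If $\bs_-=-\bs_+$, pathwise uniqueness fails and no solution is
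strong.
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{weak} and \eqref{recover}. As in
\citet{FIKP}, put $M=\frac12(\bs_+-\bs_-)'\bU$ and
$N=\frac12(\bs_++\bs_-)'\bU$. These martingales are orthogonal because
$|\bs_+|=|\bs_-|$, and \eqref{gap} reads
\begin{equation}\label{gapPT}
  \dd Y(t)=\sgn\big(Y(t)\big)\,\dd\big(M(t)-\lambda t\big)+\dd N(t).
\end{equation}

\noindent$\bullet$ If $\bs_-\neq-\bs_+$, then \eqref{dom} holds. Theorem
\ref{main}(ii), with $\Gamma(t)=-\lambda t$, gives pathwise uniqueness, and
strength follows.

\smallskip
\noindent$\bullet$ If $\bs_-=-\bs_+$, then $N\equiv0$ and Tanaka's classical
reflection argument applies. Take any solution $Y$, let $\tau$ be its first
zero, and let $\tY$ equal $Y$ up to time $\tau$ and $-Y$ afterwards. By
Proposition \ref{weak} the zero set of $Y$ is a.s.\ Lebesgue-null, so $\tY$
solves \eqref{gapPT} with the same $\bU$. By the same proposition, the event
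$\{\tau<1,\ Y(1)\ne0\}$ has positive probability. On this event
$\tY(1)\ne Y(1)$, so pathwise uniqueness fails.

If $Y$ were strong, we would have $Y(1)=H(\bU)$ a.s.\ for a measurable
functional $H$. The pairs $(\tY,\bU)$ and $(Y,\bU)$ have the same law, so
$\tY(1)=H(\bU)=Y(1)$ a.s., a contradiction.
\end{proof}

\begin{example}
When each particle has its own Brownian motion, we have
$\Sigma_+=\mathrm{diag}(\rho,\sigma)$ and
$\Sigma_-=\mathrm{diag}(\sigma,\rho)$. Then
$\bs_++\bs_-=(\rho+\sigma)(1,-1)'\neq0$, so the system has a pathwise unique,
strong solution, even if $\rho\sigma=0$. This is Theorem 5.1 of \citet{FIKP}.
\end{example}

\begin{example}
For $\eta\in\{-1,1\}$, take
\[
  \Sigma_+=\begin{pmatrix}\rho&0\\0&\eta\sigma\end{pmatrix},\qquad
  \Sigma_-=\begin{pmatrix}0&\sigma\\ \eta\rho&0\end{pmatrix}.
\]
Then $\bs_-=-\eta\,\bs_+$, so the system is strongly solvable for $\eta=-1$
and is not for $\eta=1$. If $\rho\sigma=0$, only one component of $\bU$ enters
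the system. The same conclusions then hold relative to that component alone,
because an independent second component can be adjoined to any solution or
pair of solutions. With the previous example, this gives Theorems 4.1 and 4.2
of \citet{FIKP}.
\end{example}

\section{\textsc{The Perturbed Tanaka Equation}}\label{sec:tanaka}

We now prove Theorem \ref{main}. We write $\breve A(t)$ and $\breve\Gamma(t)$
for the total variations of $A$ and $\Gamma$ on $[0,t]$.

\subsection{\textsc{Local Martingale Integrators}}\label{sec:core}

\begin{proof}[Proof of pathwise uniqueness for \eqref{PT}]
Let $Y$ and $\tY$ be two solutions. Stop all processes when
$|Y|+|\tY|+\q{N}+\breve A$ first reaches a level $k>2|y|$. These stopping
times increase to infinity with $k$, so we may assume that this sum is bounded
by $k$. With $D:=\tY-Y$, the planar process $\bZ:=(Y,D)'$ satisfies
\begin{equation}\label{Z}
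  \dd\bZ=\bv\,\dd M+\be_1\,(\dd N+\dd A),\qquad
  \bv:=\big(f(Y),\,f(\tY)-f(Y)\big)' .
\end{equation}
The processes $\bv$, $\q{M}$ and $\q{N}$ are bounded, so all the integrals
against $M$ and $N$ below are martingales.

Let $J(t)$ be the closed interval with endpoints $Y(t)$ and $\tY(t)$, and let
$\nu$ be the Stieltjes measure of $f_++f_-$, restricted to $[-k,k]$. Then
$|f(\tY)-f(Y)|\le\nu(J)$, whatever the values of $f$ at its jumps. Hence, with
the finite measure $\mu:=c\,\nu(\R)\,\nu$,
\begin{equation}\label{bracket}
  \dd\q{D}=\big(f(\tY)-f(Y)\big)^2\,\dd\q{M}\le\mu(J)\,\dd\q{N}.
\end{equation}

\noindent$\bullet$ Fix $T>0$, $\varepsilon>0$ and $a\in\R$. The function
\[
  \Phi(z_1,z_2):=\sqrt{(z_1-a)^2+z_2^2+\varepsilon^2}
\]
is smooth and convex, with $|\nabla\Phi|\le1$. Since $\q{M,N}\equiv0$, It\^o's
formula gives
\[
  \dd\Phi(\bZ)=\nabla\Phi(\bZ)'\,\dd\bZ
  +\tfrac12\,\bv'\,\nabla^2\Phi(\bZ)\,\bv\;\dd\q{M}
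  +\tfrac12\,\partial_1^2\Phi(\bZ)\,\dd\q{N}.
\]
The middle term is nonnegative. Dropping it and taking expectations, we get
\begin{equation}\label{convex}
  \frac12\,\E\int_0^T\partial_1^2\Phi(\bZ)\,\dd\q{N}
  \le\E\,|\bZ(T)-\bZ(0)|+\E\,\breve A(T)\le4k .
\end{equation}
When $a\in J$ we have $|Y-a|\le|D|$, so that
$\Phi(\bZ)^2\le2(D^2+\varepsilon^2)$. As $2^{3/2}<3$, this gives
\begin{equation}\label{key}
  \partial_1^2\Phi(\bZ)=\frac{D^2+\varepsilon^2}{\Phi(\bZ)^3}
  \ge\frac{\I{a\in J}}{3\sqrt{D^2+\varepsilon^2}}\,.
\end{equation}
Insert \eqref{key} in \eqref{convex} and integrate with respect to
$\mu(\dd a)$. By \eqref{bracket} and Tonelli's theorem,
\begin{equation}\label{estimate}
  \E\int_0^T\frac{\dd\q{D}}{\sqrt{D^2+\varepsilon^2}}
  \le\E\int_0^T\frac{\mu(J)\,\dd\q{N}}{\sqrt{D^2+\varepsilon^2}}
  \le24\,k\,\mu(\R).
\end{equation}

\noindent$\bullet$ The nonnegative function
\[
  \psi_\varepsilon(x):=\int_0^{|x|}\frac{|x|-u}{\sqrt{u^2+\varepsilon^2}}\,\dd u
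\]
satisfies $\psi_\varepsilon(0)=\psi_\varepsilon'(0)=0$ and
$\psi_\varepsilon''(x)=(x^2+\varepsilon^2)^{-1/2}$. Since $D$ is a bounded
martingale with $D(0)=0$, It\^o's formula and \eqref{estimate} give
\begin{equation}\label{final}
  \E\,\psi_\varepsilon\big(D(T)\big)\le12\,k\,\mu(\R).
\end{equation}
As $\varepsilon\downarrow0$, we have $\psi_\varepsilon(x)\uparrow\infty$ for
every $x\neq0$. By monotone convergence, $D(T)=0$ a.s. Since $T$ is arbitrary
and $D$ is continuous, $Y$ and $\tY$ are indistinguishable.
\end{proof}

\subsection{\textsc{Semimartingale Integrators}}

\begin{proof}[Proof of cases (i)--(iii)]
In cases (i) and (ii), include $\breve\Gamma$ in the sum that defines the
stopping time. The equation \eqref{Z} acquires the term $\bv\,\dd\Gamma$.
This adds at most $3k\sup_{[-k,k]}|f|$ to the bound in \eqref{convex}, so
\eqref{estimate} holds with another constant, again independent of
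$\varepsilon$. It\^o's formula for $\psi_\varepsilon(D)$ acquires the term
\[
  \int_0^T\psi_\varepsilon'(D)\,\big(f(\tY)-f(Y)\big)\,\dd\Gamma ,
\]
which is nonpositive because $\psi_\varepsilon'(D)$ has the sign of $\tY-Y$.
Thus $\E\,\psi_\varepsilon(D(T))$ is still bounded as
$\varepsilon\downarrow0$, and $D\equiv0$.

In case (iii), we may assume by stopping that
$\int_0^\infty\varphi^2\,\dd\q{M}$ is bounded. Then
\[
  \exp\Big(-\int_0^\infty\varphi\,\dd M
  -\frac12\int_0^\infty\varphi^2\,\dd\q{M}\Big)
\]
is the density of an equivalent probability measure. By Girsanov's theorem and
$\q{M,N}\equiv0$, both $M+\Gamma$ and $N$ are local martingales under this
measure. Brackets and stochastic integrals are unchanged, so subsection
\ref{sec:core} applies.
\end{proof}

\subsection{\textsc{Discussion}}\label{sec:discussion}

The plan of controlling $\int\dd\q{D}/|D|$ is that of \citet{LeGall} and
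\citet{FIKP}. To carry it out, the latter authors approximate $f$ by smooth
functions and write the difference quotients as integrals along the
semimartingales $(1-u)Y+u\tY$, $0\le u\le1$. They apply the occupation times
formula to each of these processes, bound the expected local times uniformly
in $u$ and in the level, and remove the approximation. Le Gall's lemma, which
rests on the right-continuity of local time in the space variable, then shows
that $D$ has no local time at the origin. Tanaka's formula finishes their
proof.

Here the inequality \eqref{key} replaces the approximation, the interpolating
semimartingales and their local times. We have not found this use of the
distance function of the pair $(Y,D)$ in the literature, and it is the only
ingredient we put forward as new. The general device of bounding an occupation
integral through It\^o's formula for a convex function is classical; it
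underlies Tanaka's formula and the estimates of \citet{Krylov}. The passage
from \eqref{estimate} to \eqref{final} is a form of the test function argument
of \citet{YW}. Test functions with a logarithmic divergence are also used by
\citet{CJ}, for coefficients with Sobolev regularity. The change of measure in
case (iii) is as in \citet[Corollary 4]{Prokaj}.

\begin{remark}
The same function $\Phi$ explains the condition $\bs_-\ne-\bs_+$. Consider
$\dd Y=\bs(Y)'\,\dd\bU$, where $\bU$ is now a $d$-dimensional Brownian motion
and $\bs:\R\to\R^d$ satisfies $|\bs(x)-\bs(y)|^2\le|F(x)-F(y)|$ for some
nondecreasing $F$. Suppose that every segment $[\bs(x),\bs(y)]$ stays at
distance at least $\kappa>0$ from the origin. For $w\in\R^2$ we have
\[
  w'\,\nabla^2\Phi(z)\,w
  =\frac{\big((z_1-a)w_2-z_2w_1\big)^2+\varepsilon^2|w|^2}{\Phi(z)^3}\,.
\]
So when $a=Y+uD$ with $0\le u\le1$, the drift of $\Phi(\bZ)$ is at least
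\[
  \frac{D^2\,\big|(1-u)\,\bs(Y)+u\,\bs(\tY)\big|^2+\varepsilon^2\,|\bs(Y)|^2}
       {2\,\Phi(\bZ)^3}
  \ge\frac{\kappa^2}{6\sqrt{D^2+\varepsilon^2}}\,.
\]
The proof in subsection \ref{sec:core} then gives pathwise uniqueness, with
$\dd t$ in place of $\dd\q{N}$ and with $\mu$ the Stieltjes measure of $F$ on
$[-k,k]$. For $d=1$, this is the driftless case of the theorem of
\citet{Nakao} and \citet{LeGall}. For the two unit vectors in \eqref{s}, the
segment $[\bs_-,\bs_+]$ avoids the origin exactly when $\bs_-\neq-\bs_+$.
\end{remark}

\end{document}
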